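\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\h}{\mathbf{H}}
\newcommand{\E}{\mathbf{E}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Note}{Note}
\newtheorem*{Notes}{Notes}
\theoremstyle{definition}
\newtheorem*{chR}{Characterization $R$}

\begin{document}

\title[Ideal polyhedra and polyhedra inscribed in the sphere]
{A short proof of the characterization of ideal hyperbolic polyhedra
and of convex polyhedra inscribed in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rivin's theorem that the dihedral angles of
convex ideal polyhedra in $\h^3$ are characterized by linear
conditions, and that they determine the polyhedron. The description of
inscribable polyhedra due to Hodgson, Rivin, and Smith follows. Besides
the standard models of $\h^3$, the proof needs only plane geometry,
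elementary facts about plane graphs, and the existence of a minimum of
a linear function on a compact set.
\end{abstract}

\maketitle

Steiner's book of 1832 \cite{St} ends with a list of problems, one of
which may be paraphrased as follows:
\begin{quote}
Which convex polyhedra can be rebuilt, with the same incidences, so that
all their vertices lie on a sphere, or so that all their faces touch one?
\end{quote}
Steinitz showed that some cannot (see \cite{Gr}). The complete answer was
announced in 1992 by Hodgson, Rivin, and Smith \cite{HRS}, as a
consequence of a theorem of Rivin on hyperbolic polyhedra. Our purpose is
to prove that theorem, in both directions and with uniqueness, by a short
elementary argument.

\begin{Note}
A \emph{polyhedral graph} is a simple graph on the sphere which has at
least four vertices and stays connected when any two vertices are
deleted. By another theorem of Steinitz, these are the graphs of convex
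polyhedra in $\E^3$. \emph{Circuits} have no repeated vertices. We
identify each edge of a polyhedral graph $P$ with the corresponding edge
of the planar dual $P^*$. An \emph{ideal polyhedron} is the convex hull
in $\h^3$ of finitely many points at infinity, not all on one circle.
\end{Note}

\begin{Theorem}\label{main}
Let $w$ be a real function on the edges of a polyhedral graph $P$, and
put $\theta=\pi-w$. There is an ideal polyhedron of combinatorial type
$P$ with interior dihedral angles $w$ if and only if
\begin{enumerate}
\item $0<\theta(e)<\pi$ for every edge $e$;
\item the sum of $\theta$ around each face of $P^*$ is $2\pi$;
\item the sum of $\theta$ around every other circuit of $P^*$ exceeds
$2\pi$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{unique}
Any two such realizations of $(P,w)$ differ by an isometry of $\h^3$.
\end{Theorem}

Rivin's first proof of Theorem \ref{main} \cite{R96} builds on the
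deformation theory of compact polyhedra. A second proof maximizes
hyperbolic volume over a polytope of angle assignments \cite{R94}, which
also gives Theorem \ref{unique}. One must then show separately that the
polytope is not empty. This was done by Rivin \cite{R03}, using linear
programming duality, and by Gu\'eritaud \cite{Gu}. Bobenko and Springborn
\cite{BS} take the radii of the face circles as unknowns. They minimize a
convex functional built from dilogarithms, and obtain its coercivity from
the feasible flow theorem. For closed surfaces, Guo \cite{Guo} replaced
these two steps by the continuity method.

We solve the same equations as Bobenko and Springborn, but we do so by
minimizing the sum of the curvatures of the circles over a compact set.
No derivative is taken. We need no volume or dilogarithm, no flow or
duality theorem, no invariance of domain, and no triangulation of the
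faces. Allowing curvature zero lets one formula describe both the faces
through infinity and all possible degenerations, and a single count on
subgraphs gives both the necessity and the sufficiency of (3).

\begin{Notes}
The minimization is a form of Perron's method. Its closest relative is
the iteration used by Felsner and Rote \cite{FR} for circles meeting at
right angles. Further credits are collected in \S\ref{ack}. The
announcement \cite{HRS} also describes a theorem on compact polyhedra and
a polynomial-time algorithm; we neither use nor reprove these.
\end{Notes}

In the Klein model, ideal polyhedra are just the convex Euclidean
polyhedra inscribed in the unit sphere. An isometry of $\h^3$ will move
an interior point of such a polyhedron to the center, and polarity then
exchanges inscribed and circumscribed polyhedra. Dividing $\theta$ by
$2\pi$, we recover from Theorem \ref{main} the answer to Steiner's
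question.

\begin{chR}[\cite{HRS}]
The type $P$ is inscribable, or equivalently $P^*$ is circumscribable,
exactly when the edges of $P^*$ carry weights in $(0,1/2)$ whose sum is
$1$ around each face and more than $1$ around every other circuit.
\end{chR}

\section{Characterization of ideal polyhedra}

Let $V$ be the vertex set of $P$. For a set $A$ of edges, $w(A)$ and
$\theta(A)$ denote sums over $A$. For $U\subset V$, the \emph{cut}
$\delta U$ is the set of edges with exactly one end in $U$. Since $P$ is
connected, $\delta U$ determines the partition $\{U,V\setminus U\}$.

We use three textbook facts about plane graphs \cite[Chapter 4]{Di}. The
first is Euler's formula. The second is that the faces of a
$2$-connected plane graph are bounded by circuits. The third is that the
circuits of $P^*$ are the minimal nonempty cuts of $P$, that is, the
$\delta U$ for which $U$ and $V\setminus U$ are nonempty and span
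connected subgraphs. The face boundaries of $P^*$ are the cuts
$\delta\{v\}$. Thus (2) says that $\theta(\delta\{v\})=2\pi$ for all $v$,
and (3) says that $\theta(\delta U)>2\pi$ whenever $U$ and $V\setminus U$
span connected subgraphs and have at least two vertices each. Every
nonempty cut contains a minimal one, so (1)--(3) imply
\begin{equation}\label{cut}
\theta(\delta U)\ge 2\pi\qquad(\emptyset\ne U\ne V),
\end{equation}
with equality only if $U$ or $V\setminus U$ is a single vertex.

Choose a vertex $o$, which will be placed at infinity. Call a face of $P$
\emph{outer} if it contains $o$ and \emph{inner} otherwise, and let $I$
be the set of inner faces. The graph $G=P-o$ is $2$-connected. Hence the
inner faces form a closed disc whose one-skeleton is $G$, with the
neighbors of $o$ on its boundary. In particular, any two inner faces are
joined by a chain of inner faces in which consecutive ones share an edge.
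For $T\subset I$, let $E(T)$ be the set of all edges of faces in $T$.

\subsection{The equations}

Assume (1). Assign a number $\kappa_f\ge0$ to each inner face $f$, and
put $\kappa_g=0$ for each outer face $g$. If the edge $e$ lies between
$f$ and $g$, and $\kappa_f>0$, define $\alpha_{f,e}\in(0,\pi)$ by either
of the equivalent equations
\begin{equation}\label{alpha}
\kappa_g\sin\alpha_{f,e}=\kappa_f\sin\bigl(w(e)-\alpha_{f,e}\bigr),
\qquad
\cot\alpha_{f,e}=\frac{\kappa_g/\kappa_f+\cos w(e)}{\sin w(e)}.
\end{equation}
The second form gives property (a) below, and the symmetry of the first
form then gives (b).
\begin{itemize}
\item[(a)] $\alpha_{f,e}$ is a continuous, strictly decreasing function
of $\kappa_g/\kappa_f\in[0,\infty)$, equal to $w(e)$ when $\kappa_g=0$.
\item[(b)] If $\kappa_g>0$, then $\alpha_{f,e}+\alpha_{g,e}=w(e)$ and
$(\sin\alpha_{f,e})/\kappa_f=(\sin\alpha_{g,e})/\kappa_g$.
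\end{itemize}
Let $\Phi_f(\kappa)$ be the sum of $\alpha_{f,e}$ over the edges of $f$.
If $\kappa$ is positive on $T\subset I$, then adding edge by edge gives
\begin{equation}\label{sum}
\sum_{f\in T}\Phi_f(\kappa)\le w(E(T)),
\end{equation}
with equality exactly when $\kappa$ vanishes on every face outside $T$
that shares an edge with a face in $T$.

We call $\kappa$ \emph{balanced} if $\kappa_f>0$ and $\Phi_f(\kappa)=\pi$
for all $f\in I$.

\subsection{Polyhedra and their circles}

Apply to the Klein model a projective transformation sending the tangent
plane at an ideal point $o$ to infinity. Then $\h^3$ becomes the region
$t>|z|^2$ in $\E^2\times\mathbf R$. The ideal point $(z,|z|^2)$ is the
boundary point $z$ of the upper half-space model in which $o=\infty$. So
two hyperbolic planes meet at the same angle as their boundary circles in
$\E^2$, and similarities of $\E^2$ extend to isometries of $\h^3$.

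Vertical planes are bounded by lines. The plane bounded by the circle
$|z-c|=r$ is the graph of the affine function $|z|^2-|z-c|^2+r^2$, which
exceeds $|z|^2$ exactly inside the circle.

An ideal polyhedron of type $P$, with its vertex $o$ placed in this way,
is the region above the graph of a convex piecewise affine function on a
convex polygon $D$. The outer faces stand vertically over the sides of
$D$. The inner faces project to polygons $Q_f$ which tile $D$, and each
$Q_f$ is inscribed in the boundary of a disc $B_f$. Let $\kappa_f$ be the
reciprocal of the radius of $B_f$, and let $h_f$ be the affine function
whose graph contains the face $f$.

A side $e$ of $Q_f$ cuts off from $B_f$ a circular segment lying outside
$Q_f$. Let $2\beta_{f,e}$ be the angular measure of its arc. The segment
has angle $\beta_{f,e}$ at both corners, and
\begin{equation}\label{chord}
\sum_{e}\beta_{f,e}=\pi,\qquad |e|=\frac{2\sin\beta_{f,e}}{\kappa_f}.
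\end{equation}
For an outer face $g$, let $B_g$ be the half-plane beyond the
corresponding side of $D$, and put $\kappa_g=0$ and $\beta_{g,e}=0$. The
dihedral angles can now be read off.

\begin{itemize}
\item[($*$)] \emph{At a vertical edge, the dihedral angle is the angle of
$D$ below it. At any other edge $e$, between faces $f$ and $g$, it is
$\beta_{f,e}+\beta_{g,e}$.}
\end{itemize}

The first statement is immediate. For the second, the dihedral angle
equals the angle of the opposite wedge, whose trace at infinity is the
lens $B_f\cap B_g$. If one of the faces is outer, this lens is the
segment cut off by $e$ from the other disc. If both are inner, convexity
gives $h_g>h_f$ on the side of $e$ containing $Q_g$, and $h_f>h_g$ on the
other side. The lens is then the union of the two segments cut off by
$e$. This proves ($*$).

\begin{Lemma}\label{down}
If $(P,w)$ has a realization, then \textup{(1)} and \textup{(2)} hold.
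For every choice of $o$, the curvatures $\kappa_f$ of its circles are
balanced, and $\beta_{f,e}=\alpha_{f,e}$.
\end{Lemma}

\begin{proof}
Condition (1) holds by convexity. By ($*$), condition (2) at $o$ says
that the exterior angles of $D$ add up to $2\pi$, and $o$ is arbitrary.
By ($*$) and \eqref{chord}, we have $\beta_{f,e}+\beta_{g,e}=w(e)$ and
$\kappa_g\sin\beta_{f,e}=\kappa_f\sin\beta_{g,e}$. So $\beta_{f,e}$
solves \eqref{alpha}, and $\Phi_f=\pi$ by \eqref{chord}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Place $o$ at infinity in both realizations, and let $\kappa,\kappa'$ be
their curvatures. Rescale so that $\kappa'\le\kappa$, with equality at
some inner face $f$. By (a), $\alpha'_{f,e}\ge\alpha_{f,e}$ for each edge
of $f$. Both sides have sum $\pi$, so all these are equalities, and
$\kappa'=\kappa$ on the neighbors of $f$. Following chains of faces, we
get $\kappa'=\kappa$ everywhere. By Lemma \ref{down}, corresponding
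polygons $Q_f$ and $Q'_f$ are congruent. A Euclidean isometry matching
one pair matches the adjacent pairs, and hence all of them. Its extension
to $\h^3$ matches the two polyhedra.
\end{proof}

\begin{Lemma}\label{up}
If \textup{(1)} and \textup{(2)} hold and there is a balanced $\kappa$
for some $o$, then $(P,w)$ has a realization.
\end{Lemma}

\begin{proof}
For $f\in I$, divide a circle of radius $1/\kappa_f$ into consecutive
arcs of angular measures $2\alpha_{f,e}$, and let $Q_f$ be the resulting
inscribed polygon. By (b), the two sides corresponding to a common edge
have equal length. So the $Q_f$ glue together, as the inner faces do,
into a disc $D$ with a piecewise Euclidean metric.

The angle of $Q_f$ between consecutive sides $e,e'$ is
$\pi-\alpha_{f,e}-\alpha_{f,e'}$. Let $v$ be a vertex of $G$, and let $A$
be the set of edges of $G$ at $v$. If $v$ is interior to $D$, it lies on
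$|A|$ polygons, and its total angle is $\pi|A|-w(A)=\theta(A)=2\pi$. If
$v$ is on the boundary, there is one polygon fewer, and the total angle
is $\theta(A)-\pi$. By (2), this is $w(vo)<\pi$ if $v$ is a neighbor of
$o$, and $\pi$ otherwise.

Thus each point of $D$ has a neighborhood isometric to a convex subset of
the plane. Since $D$ is simply connected, one such chart continues to a
locally isometric map $D\to\E^2$. A shortest path between two points of
$D$ is straight in each chart, so it is mapped to a line segment of the
same length. The map is therefore an isometry onto a convex set. We may
now regard $D$ as a convex polygon in $\E^2$, tiled by the $Q_f$, whose
corners are the neighbors of $o$.

Let $h_f$ be the affine function equal to $|z|^2$ on the circle around
$Q_f$. If $Q_f$ and $Q_g$ share a side $e$, then $h_f=h_g$ at its ends,
and so along it. Hence the $h_f$ define a continuous function $h$ on $D$.
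A vertex $p$ of $Q_g$ not on $e$ sees $e$ under the angle $\alpha_{g,e}$.
On that side of $e$, the circle around $Q_f$ consists of the points which
see $e$ under the angle $\pi-\alpha_{f,e}$. This is the larger angle,
since $w(e)<\pi$. So $p$ lies outside that circle, and
$h_g(p)=|p|^2>h_f(p)$. In other words, the graph of $h$ bends strictly
upward across every interior edge. It follows that $h$ is convex along
segments that avoid the vertices, and by continuity on all of $D$.

The region above the graph of $h$ is thus a convex polyhedron. It has one
face over each $Q_f$, one vertical face over each side of $D$, and one
vertical edge over each neighbor of $o$. Its vertices other than $o$ lie
on the paraboloid $t=|z|^2$. So it is an ideal polyhedron of type $P$,
and by ($*$) its dihedral angles are $w$.
\end{proof}

\subsection{Counting}

Assume (1) and (2). Let $H$ be a connected subgraph of $G$, with vertex
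set $U$ and edge set $A$. Let $A'$ be the set of edges not in $A$ that
have both ends in $U$. By Euler's formula, $H$ has $b=|A|-|U|+1$ faces
besides the one containing $o$. Summing (2) over $U$ gives
$2\theta(A)+2\theta(A')+\theta(\delta U)=2\pi|U|$. Since
$w(A)=\pi|A|-\theta(A)$, we obtain
\begin{equation}\label{count}
w(A)-\pi b=\tfrac12\bigl(\theta(\delta U)-2\pi\bigr)+\theta(A').
\end{equation}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
By Lemma \ref{down}, only (3) remains. Suppose that $U$ and
$V\setminus U$ span connected subgraphs and have at least two vertices
each. Choose $o\notin U$, and let $H$ be the subgraph spanned by $U$, so
that $A'=\emptyset$. All edges with an end in $V\setminus U$ lie in the
face of $H$ containing $o$. The other $b$ faces of $H$ are therefore
inner faces of $P$; call this set $T$. We have $T\ne I$, because $U$
omits a vertex of $G$.

Let $\kappa$ be balanced, as provided by Lemma \ref{down}. If $T$ is
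nonempty, then one of its faces shares an edge with an inner face outside
$T$, so \eqref{sum} is strict and $\pi b<w(E(T))\le w(A)$. If $T$ is
empty, then $\pi b=0<w(A)$. In both cases \eqref{count} gives
$\theta(\delta U)>2\pi$.
\end{proof}

\begin{Lemma}\label{hall}
If \textup{(1)--(3)} hold, then $w(E(I))=\pi|I|$, and $w(E(T))>\pi|T|$
for every nonempty proper subset $T$ of $I$.
\end{Lemma}

\begin{proof}
The equality is \eqref{count} for $H=G$. For the inequality, let $H$ be
the graph formed by $E(T)$. By adding over components we may assume that
$H$ is connected. Each member of $T$ is a face of $H$ not containing $o$,
so $b\ge|T|$. By \eqref{count} and \eqref{cut},
\[
w(E(T))\ge\pi b\ge\pi|T|.
\]
Suppose that the first of these is an equality. Then $A'=\emptyset$ and
$\theta(\delta U)=2\pi$. As $|U|\ge3$ and $o\notin U$, this forces
$U=V\setminus\{o\}$ and $H=G$. But then $b=|I|>|T|$.
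\end{proof}

\subsection{Solving the equations}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Assume (1)--(3) and choose any $o$. By Lemma \ref{up}, it is enough to
find a balanced $\kappa$. For every $\kappa$ that is positive on $I$,
\eqref{sum} and Lemma \ref{hall} give
\begin{equation}\label{total}
\sum_{f\in I}\Phi_f(\kappa)=\pi|I|.
\end{equation}
Consider the set
\[
K=\bigl\{\kappa\in(0,1]^I:\ \max\kappa=1,\ \text{and }
\Phi_f(\kappa)\ge\pi\text{ whenever }\kappa_f<1\bigr\}.
\]
It contains the constant function $1$.

\emph{The set $K$ is compact.} Suppose that points $\kappa^n\in K$
converge to $\kappa\in[0,1]^I$. The set $T=\{f:\kappa_f>0\}$ is nonempty,
since $\max\kappa=1$. For large $n$, each inner face $f\notin T$ has
$\kappa^n_f<1$, and hence $\Phi_f(\kappa^n)\ge\pi$. By \eqref{total},
$\sum_{f\in T}\Phi_f(\kappa^n)\le\pi|T|$. Pass to the limit, using (a)
and the case of equality in \eqref{sum}:
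\[
w(E(T))=\sum_{f\in T}\Phi_f(\kappa)\le\pi|T|.
\]
By Lemma \ref{hall}, $T=I$, and then $\kappa\in K$ by continuity.

\emph{A point $\kappa$ minimizing $\sum_f\kappa_f$ on $K$ is balanced.}
Otherwise \eqref{total} gives inner faces $f$ and $g$ with
$\Phi_f>\pi>\Phi_g$, and $\kappa_g=1$ by the definition of $K$. Decrease
$\kappa_f$ slightly. Then $\Phi_f$ stays above $\pi$, no other $\Phi$
decreases, by (a), and $\kappa_g$ is still $1$. So the new point lies in
$K$ and has a smaller sum, which is a contradiction.
\end{proof}

\section{Acknowledgments}\label{ack}

Theorems \ref{main} and \ref{unique} are Rivin's, and most ingredients of
the proof have precedents. What is offered here is the short route
through them.

Treating the radii as unknowns, and comparing two solutions by
monotonicity, go back to Thurston \cite{Th}. The equations $\Phi_f=\pi$
for a sphere with one vertex at infinity are those of Bobenko and
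Springborn \cite{BS}. The inequalities of Lemma \ref{hall} appear in
\cite{R03} and \cite{BS}, and \eqref{count} is a version, for plane
graphs, of a curvature identity in \cite{R03}.

Perron's method was applied to circle packings by Beardon and Stephenson
\cite{BeS}. The set $K$ expresses the invariant that is maintained when
radii are only ever increased, as in Felsner and Rote \cite{FR}, and the
limit taken in proving it compact parallels arguments there and in
\cite{Guo}. Li, Hu, Qi, and Sun \cite{LHQS} use Perron's method for
circle patterns with nonobtuse angles on spherical cone surfaces, and
remark that it also applies to Euclidean patterns.

In Lemma \ref{up}, the shortest-path argument is that of the
Tietze--Nakajima convexity theorem, and the convexity of $h$ is
Delaunay's lemma in its familiar paraboloid form.

\end{document}
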